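\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{factA}{Fact A}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\IF}{\mathrm{IF}}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title[A $G_\delta$ set with no Borel projection]{A short construction of a
planar $G_\delta$ set with no Borel orthogonal projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Krokhalev's theorem that a bounded planar Borel set
can have a non-Borel orthogonal projection in every direction. Our example
is a $G_\delta$ set built from finite unions of discs, and one
nested-interval argument applies to all directions.
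\end{abstract}

\maketitle

\section{Introduction}

Since the work of Suslin~\cite{Su} it has been known that projecting a
planar Borel set onto a line can produce a non-Borel set.
Krokhalev~\cite{Kr} recently proved that, for a suitable bounded Borel set,
this happens for all lines at once. This settled a question of De Pauw;
for its background,~\cite{Kr} refers to work of Tristant. We give a short
proof of Krokhalev's theorem, in the following sharper form.

\begin{theorem}\label{thm:main}
The unit disc contains a $G_\delta$ set $\cB$ such that, for each line in
$\R^2$, the orthogonal projection of $\cB$ onto that line is non-Borel.
\end{theorem}

The Borel class cannot be lowered, because $F_\sigma$ subsets of the plane
have $\sigma$-compact projections.

The proof in~\cite{Kr} passes to the dual plane, where a jump function and a
multiscale estimate yield a Borel family of non-interfering lines. The
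Lusin--Suslin theorem shows that the resulting set is Borel, and a further
construction passes from an arc of directions to all of them. We need none
of these steps. To each vertex $k$ of the infinitely branching tree we attach
a finite union $U_k$ of small discs, and $\cB$ consists of the points that
lie in all the sets along some branch. The centres of the discs are dense
enough that a line meeting the parent set can be shifted slightly to meet
$U_k$. The radii are small enough that any line can be shifted slightly to
miss $U_k$. In each direction we can therefore find a line that meets exactly
the sets indexed by a given subtree. This line meets $\cB$ if and only if the
subtree has an infinite branch, which is a non-Borel condition.

Section~\ref{sec:framework} recalls the one classical fact we use and records
an observation on projections. Section~\ref{sec:discs} constructs the discs
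and the lines, and Section~\ref{sec:main-proof} deduces the theorem. The
appendix, which is not needed for Theorem~\ref{thm:main}, extends the example
to $\R^d$ and makes its Hausdorff dimension zero.

\subsection*{Acknowledgments}
The existence of a bounded Borel example is due to Krokhalev~\cite{Kr}, who
also imposes one condition per scale on nested intervals (of slopes, in his
case). Trees of nested disjoint sets are the classical Lusin schemes, and
reduction from ill-founded trees is a standard method; see~\cite{Ke}.
Surrounding a dense set by very small neighbourhoods is familiar from the
Liouville numbers~\cite[Ch.~2]{Ox}. Breaking a set into small pieces while
controlling all its projections goes back to Antoine and to
Borsuk~\cite{Bo}; see~\cite{Fr} for the history.

\subsection*{AI use}
This note was written by Claude, an AI system.

\section{Trees and projections}\label{sec:framework}

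\subsection{A fact about trees}
Let $\N=\{0,1,2,\ldots\}$. The \emph{parent} $k^-$ of an integer $k\ge1$ is
obtained by subtracting from $k$ the largest power of $2$ not exceeding $k$.
All that matters is that $k^-<k$ and that every element of $\N$ has
infinitely many children. Thus $\N$, with root $0$, becomes a copy of the
tree of finite sequences of natural numbers. The \emph{depth} of $k$ is the
number of steps from $k$ to the root. A \emph{branch} is an infinite sequence
$0=k_0,k_1,k_2,\ldots$ in which each term is the parent of the next.

From now on, a \emph{tree} is a set $T\subset\N$ that contains $0$ and the
parent of each of its nonzero elements. The trees form a closed subspace
$\Tr$ of $\{0,1\}^{\N}$ with the product topology.

\begin{factA}[see~{\cite[Thms.~14.2 and~27.1]{Ke}}]
The set $\IF$ of trees that contain a branch is not Borel in $\Tr$.
\end{factA}

This is a standard form of Suslin's example. To derive it, take a closed set
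$C\subset\N^{\N}\times\N^{\N}$ whose projection $A$ to the first factor is
non-Borel. In the language of finite sequences, the tree
\[
T_x=\{y|_n:\ n\in\N,\ (x',y)\in C,\ x'|_n=x|_n\}
\]
depends continuously on $x$. As $C$ is closed, $T_x\in\IF$ exactly when
$x\in A$.

\subsection{Removing a compact set}
Up to an isometry of the target line with $\R$, an orthogonal projection has
the form $p(z)=\langle z,e\rangle$ with $|e|=1$. We call these maps
\emph{projections}. They do not increase distances, and they send the open
disc with centre $z$ and radius $r$ onto $(p(z)-r,p(z)+r)$.

\begin{lemma}\label{lem:remove}
If $U\subset\R^2$ is open and $K\subset U$ is compact, then
$p(U\setminus K)=p(U)$ for every projection $p$.
\end{lemma}

\begin{proof}
Let $z\in U$, and let $L$ be a line through $z$ on which $p$ is constant.
The set $L\cap U$ is nonempty and open in $L$, so it is not compact.
It therefore differs from $L\cap K$, and $L$ meets $U\setminus K$.
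\end{proof}

\section{Construction of the discs and the lines}\label{sec:discs}

\subsection{Centres and radii}
We recursively define radii $r_k>0$ and nonempty bounded open sets $U_k$,
with $\overline{U_k}\subset U_{k^-}$ for $k\ge1$. Let $r_0=1$, and let $U_0$
be the open unit disc. At step $k\ge1$, put
\[
V_k=U_{k^-}\setminus\bigcup\{\overline{U_j}:\ 0<j<k,\ j^-=k^-\}.
\]
We have removed a compact subset of $U_{k^-}$, so Lemma~\ref{lem:remove}
gives
\begin{equation}\label{eq:shadow}
p(V_k)=p(U_{k^-})\quad\text{for every projection }p.
\end{equation}
In particular, $V_k$ is nonempty. Since it is bounded and open, we can
choose, in this order,
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1}
a finite set $F_k\subset V_k$, with $n_k$ elements say, such that every point
of $V_k$ is within $r_{k-1}/4$ of a point of $F_k$;
\item\label{P2}
a positive radius $r_k\le r_{k-1}/(4n_k)$ such that the closed discs of
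radius $r_k$ centred at the points of $F_k$ lie in $V_k$.
\end{enumerate}
Let $U_k$ be the union of the corresponding open discs. This completes the
step.

Distinct children of the same vertex receive disjoint sets. By induction on
the depth, the sets $U_k$ with $k$ of any given depth are pairwise disjoint.

\subsection{The coding lemma}
In every direction, each tree is realized by a line.

\begin{lemma}[Coding lemma]\label{lem:code}
For every projection $p$ there is a continuous map $f\colon\Tr\to\R$ such
that, for all $T\in\Tr$ and $k\in\N$,
\[
f(T)\in p(U_k)\iff k\in T.
\]
\end{lemma}

\begin{proof}
Given $T$, we choose closed intervals $I_0\supset I_1\supset\cdots$, with
$I_k$ of length $r_k$, such that
\[
I_k\subset p(U_k)\ \text{ if }k\in T,\qquad
I_k\cap p(U_k)=\varnothing\ \text{ if }k\notin T.
\]
Start with $I_0=[-\tfrac12,\tfrac12]$, and suppose that $I_0,\ldots,I_{k-1}$
have been chosen.

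\emph{1. The case $k\in T$.}
Here $k^-\in T$ and $k^-\le k-1$, so by~\eqref{eq:shadow}
\[
I_{k-1}\subset I_{k^-}\subset p(U_{k^-})=p(V_k).
\]
By~\ref{P1}, some point of $p(F_k)$ is within $r_{k-1}/4$ of the midpoint of
$I_{k-1}$. Let $I_k$ be the closed interval of length $r_k$ centred at the
leftmost such point. It lies in $p(U_k)$, and it lies in $I_{k-1}$ because
$r_k\le r_{k-1}/4$.

\emph{2. The case $k\notin T$.}
The set $p(U_k)$ is a union of $n_k$ open intervals of length $2r_k$. Hence
$I_{k-1}\setminus p(U_k)$ consists of at most $n_k+1$ closed intervals, and
by~\ref{P2} their total length is at least
\[
r_{k-1}-2n_kr_k\ge2n_kr_k\ge(n_k+1)r_k.
\]
One of them has length at least $r_k$. Let $I_k$ be the leftmost closed
interval of length $r_k$ in $I_{k-1}\setminus p(U_k)$.

Since $r_k\le4^{-k}$, the intervals have exactly one common point $f(T)$, and
it satisfies the required equivalence. If two trees $T,T'$ agree on
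$\{0,\ldots,k\}$, they receive the same interval $I_k$, so
$|f(T)-f(T')|\le4^{-k}$. Thus $f$ is continuous.
\end{proof}

\section{Proof of the main theorem}\label{sec:main-proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set
\[
\cB=\bigcap_{m\ge0}\ \bigcup_{\depth(k)=m}U_k
\]
is a $G_\delta$ subset of the unit disc. Fix a projection $p$, and take $f$
from Lemma~\ref{lem:code}. We claim that
\begin{equation}\label{eq:reduction}
f^{-1}\bigl(p(\cB)\bigr)=\IF.
\end{equation}

Suppose that $f(T)=p(z)$ with $z\in\cB$. For each $m$ there is exactly one
vertex $k_m$ of depth $m$ with $z\in U_{k_m}$. Since $U_k\subset U_{k^-}$,
uniqueness shows that $k_m$ is the parent of $k_{m+1}$. So these vertices
form a branch, and by Lemma~\ref{lem:code} they all belong to $T$.

Conversely, suppose that $T$ contains a branch $(k_m)$. By
Lemma~\ref{lem:code}, the line $L=p^{-1}(f(T))$ meets every $U_{k_m}$. The
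nonempty compact sets $L\cap\overline{U_{k_m}}$ decrease, so they have a
common point $z$. Then $z\in\overline{U_{k_{m+1}}}\subset U_{k_m}$ for all
$m$. Hence $z\in\cB$ and $f(T)=p(z)\in p(\cB)$.

This proves~\eqref{eq:reduction}. As $f$ is continuous and $\IF$ is non-Borel
by Fact~A, the set $p(\cB)$ is non-Borel.
\end{proof}

\appendix
\section{From the plane to higher dimensions}\label{app:higher}

\begin{theorem}\label{thm:higher}
For every $d\ge2$ there is a bounded $G_\delta$ set $\cB\subset\R^d$ of
Hausdorff dimension zero whose orthogonal projection onto each linear
subspace $W$ with $0<\dim W<d$ is non-Borel.
\end{theorem}

\begin{proof}
Use balls in place of discs, and in~\ref{P2} take $r_k$ so small that also
$n_k(2r_k)^{1/k}\le2^{-k}$. For every $m$, the balls that make up the sets
$U_k$ with $k\ge m$ cover $\cB$. If $s>0$ and $m\ge1/s$, then
\[
\sum_{k\ge m}n_k(2r_k)^s\le2^{1-m}.
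\]
Letting $m\to\infty$ shows that $\cB$ has Hausdorff dimension zero.

Let $p$ be the orthogonal projection onto $W$. Every point lies on a line on
which $p$ is constant, so Lemma~\ref{lem:remove} holds with the same proof.
In Lemma~\ref{lem:code}, let $I_k$ be a closed ball of diameter $r_k$ in $W$,
with $I_0$ centred at the origin. Replace ``leftmost'' by any fixed choice
depending only on $k$, on $I_{k-1}$, and on the case. Case~1 is otherwise
unchanged. In Case~2, take a diameter $J$ of $I_{k-1}$, and let $q$ be the
orthogonal projection of $W$ onto the line containing $J$. The same count of
lengths gives a closed segment $J'\subset J$ of length $r_k$ that misses
$q(p(U_k))$. Let $I_k$ be the closed ball in $W$ with diameter $J'$. It lies
in $I_{k-1}$, and it misses $p(U_k)$ because $q(I_k)=J'$.

We obtain a continuous map $f\colon\Tr\to W$ with the property in
Lemma~\ref{lem:code}. The argument of Section~\ref{sec:main-proof} now
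applies, with $L=p^{-1}(f(T))$ an affine subspace.
\end{proof}

\end{document}
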